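\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\renewcommand{\descriptionlabel}[1]{\hspace{\labelsep}\emph{#1:}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Open Question}

\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\len}[2]{\|#1\|_{#2}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Prov}{\mathrm{Prov}}
\newcommand{\Refu}{\mathrm{Ref}}
\newcommand{\Sot}{\mathsf{S}^1_2}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\NTIME}{\mathsf{NTIME}}
\newcommand{\tm}{\mathrm{time}}
\newcommand{\sm}{\mathfrak{S}}

\title{Subexponential Consistency Proofs}
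\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pavel Pudl\'ak asks how long a proof in a theory $T$ must be, if it is to show that $T+\Con_T$ has no proof of a contradiction of length at most $n$. The exponential form of his conjecture says that no $T$ does much better than exhaustive search. We refute this. Every $\Sigma_1$-sound theory has an extension $T$, by one true $\Pi_1$-sentence, in which these statements have proofs of length $2^{n^{o(1)}}$ for infinitely many $n$.

We also show that no other computable operation on proof systems always yields exponential hardness at all large lengths.

Under a standard bi-immunity hypothesis, our upper bounds become polynomial. The polynomial form of the conjecture, which asks for hardness only at infinitely many lengths, is refuted under a hypothesis of a different kind.
\end{abstract}

\maketitle

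\section{Introduction}

The Second Incompleteness Theorem provides a recipe: given a sound theory $T$, write down $\Con_T$, and you have a truth that $T$ does not prove. One would like a similar recipe for truths that $T$ proves only at great length. The first candidate is the finite consistency statement $\Con_T(\num n)$, which says that no $T$-proof of a contradiction has length at most $n$. Let $\len{\phi}{T}$ be the length of a shortest $T$-proof of $\phi$. Our theories extend $\Sot$ and have polynomial-time axiom sets. The first candidate turns out to be only moderately hard.

\begin{theorem}[Friedman, Pudl\'ak; see \cite{pud86,pud17}]\label{thm:FP}
Let $T$ be consistent. There is an $\varepsilon>0$ such that $\len{\Con_T(\num n)}{T}\geq n^\varepsilon$ for all large $n$. If $T$ is sequential and finitely axiomatised, then $\len{\Con_T(\num n)}{T}$ is bounded by a polynomial in $n$.
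\end{theorem}

So one moves a step up. Put $T^+:=T+\Con_T$ and suppose that $T^+$ is consistent. By going through all strings of length at most $n$, we obtain a $T$-proof of $\Con_{T^+}(\num n)$ of length $2^{O(n)}$. There are two ways of saying that this is not far from the best one can do.
\begin{description}
\item[Polynomial Hardness] No polynomial in $n$ bounds $\len{\Con_{T^+}(\num n)}{T}$.
\item[Exponential Hardness] For some $\varepsilon>0$ and all large $n$, we have \\ $\len{\Con_{T^+}(\num n)}{T}\geq 2^{n^\varepsilon}$.
\end{description}
Pudl\'ak raised the problem in \cite[Problem~1]{pud86}. He conjectures that Polynomial Hardness holds for every such $T$; see the conjecture $\mathsf{CON}^{N+}$ of \cite{pud17}. The stronger expectation that the growth is exponential goes back, to our knowledge, to Mycielski; see the accounts in \cite{pud86} and \cite[Section~6.4]{pud13}. We have stated it with the generous bound $2^{n^\varepsilon}$ in place of $2^{\varepsilon n}$. As in Theorem~\ref{thm:FP}, the lower bound is asked for at all large lengths.

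Two earlier results test the limits of these conjectures.

\begin{theorem}[Hrube\v s; see {\cite[Section~3]{pud17}}]\label{thm:H}
Let $T$ be consistent, sequential and finitely axiomatised. There is a true $\Pi_1$-sentence $\phi$, unprovable in $T$, such that $\len{\Con_{T+\phi}(\num n)}{T}$ is bounded by a polynomial in $n$.
\end{theorem}

\begin{theorem}[Freund and Pakhomov \cite{fp20}]
Let $\phi$ be the slow consistency statement for $\PA$ of \cite{frw13}. Then $\len{\Con_{\PA+\phi}(\num n)}{\PA}$ is bounded by a polynomial in $n$.
\end{theorem}

Both theorems put a specially weakened sentence in the place of $\Con_T$. See Monroe \cite{mon26} for a recent study of upper bounds that come from relative consistency proofs. For $\Con_T$ itself, we know of no earlier subexponential upper bound, for any $T$ with $T^+$ consistent.

In this paper we settle the exponential conjecture in the negative. We keep $\Con_T$ as it is and put a slow consistency statement \emph{into $T$}. Call $f:\mathbb N\to\mathbb N$ \emph{admissible} if it has the following properties.
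\begin{description}
\item[Constructibility] $f(n)$ is computable from $n$ in time polynomial in $f(n)$.
\item[Growth] There is an $r$ such that, for all large $n$, we have $f(n)>n$ and $f^{(r)}(n)\geq 2^n$. Here $f^{(r)}$ is the $r$-fold iterate of $f$.
\end{description}
There are admissible functions of growth $2^{n^{o(1)}}$. Constructible functions of half-exponential growth, or of the growth of any other fractional iterate of $2^n$, are admissible too.

\begin{theorem}\label{thm:main}
Let $B$ be a $\Sigma_1$-sound theory and let $f$ be admissible. There are a true $\Pi_1$-sentence $\theta$ and a number $d$ such that $T:=B+\theta$ has the following properties.
\begin{description}
\item[Consistency] $T^+$ is consistent.
\item[Short Proofs] $\len{\Con_{T^+}(\num n)}{T}\leq f(n)^d$ for infinitely many $n$.
\end{description}
\end{theorem}

If $B$ is sound and finitely axiomatised, then so is $T$. Thus the theorem does not depend on an unusual presentation of an axiom set. Since $B$ is arbitrary, the conjecture cannot be saved by restricting it to sufficiently strong theories.

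The construction adapts two ideas from Kurahashi and Visser's work on extensional independence \cite{kv25}. The first is to assert consistency only as far as the \emph{small} numbers reach, where smallness is a $\Sigma_1$-property that can be verified case by case. The second is to let a construction proceed only while no decisive proof has appeared. Our new ingredient is a notion of smallness based on an \emph{immune} set. We construct such sets in Section~\ref{sec:immune} and prove Theorem~\ref{thm:main} in Section~\ref{sec:main}.

In Section~\ref{sec:jump}, we show that the fault does not lie with the operation $T\mapsto T^+$. No algorithm transforms every propositional proof system into one that is exponentially stronger at all large lengths (Corollary~\ref{cor:jump}).

In Section~\ref{sec:poly}, we turn to polynomial bounds. Here our results are conditional. If $\NP$ contains a set that is bi-immune for subexponential time, then $f(n)^d$ can be replaced by $n^d$ (Theorem~\ref{thm:biimmune}). Under a hypothesis about fixed polynomial lower bounds, we get polynomial proofs for \emph{all} $n$, so that Polynomial Hardness fails (Theorem~\ref{thm:all}). We do not refute the polynomial conjecture outright, and we prove nothing about a specific natural theory like $\PA$. Appendix~\ref{app} shows that the words `infinitely many' in Theorem~\ref{thm:main} cannot be replaced by `all large' without progress on hierarchies for nondeterministic time.

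\section{Finite consistency statements and related background}

We follow the conventions of \cite{pud17}, except that theories need not be consistent. A \emph{theory} is a set of sentences in the language of $\Sot$ that contains a fixed finite axiomatisation of $\Sot$ and is given by a $\Delta^b_1$-formula. Here `$\Delta^b_1$' means `$\Delta^b_1$, provably in $\Sot$'. We regard $\PA$ as formulated in this language. Proofs are Hilbert-style and are coded by binary strings. The numeral $\num n$ is binary, so its length is $O(|n|)$, where $|n|$ is the number of binary digits of $n$. A $\Sigma_1$-formula is a block of existential quantifiers followed by a bounded formula, and $\Pi_1$ is the dual class.

We present $B+\phi$ by adding the disjunct $u=\gn\phi$ to the definition of the axioms $u$ of $B$. Let $\Refu_B(y,p)$ be a natural $\Delta^b_1$-formula for `$y$ is the code of a sentence $\phi$ and $p$ is a proof of $\bot$ in $(B+\phi)^+$'. We define the $\Pi_1$-formula
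\[
C_B(y,x)\ :\equiv\ \forall p\,(\text{$p$ has length at most $x$}\to\neg\,\Refu_B(y,p)).
\]
The theory $\Sot$ proves that $C_B(y,x)$ is downward closed in $x$. Moreover, for each sentence $\phi$,
\begin{equation}\label{eq:C}
\Sot\vdash\forall x\,\bigl(C_B(\gn\phi,x)\leftrightarrow\Con_{(B+\phi)^+}(x)\bigr).
\end{equation}
We will use the following standard facts.

\begin{lem}[cf.\ \cite{bus86,hp93,pud17}]\label{lem:facts}
\leavevmode
\begin{enumerate}[1.]
\item Every polynomial-time relation has a $\Delta^b_1$-definition. For every $\Delta^b_1$-formula $\alpha$, each true instance $\alpha(\num m_1,\dots,\num m_s)$ has an $\Sot$-proof of length polynomial in $|m_1|+\dots+|m_s|$.
\item A proof of $\psi$ from a set of axioms plus a sentence $\phi$ can be turned into a proof of $\phi\to\psi$ from that set. The new length is bounded by a fixed polynomial in the old length and the length of $\phi$.
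\item For every $\Pi_1$-formula $\psi(y,z)$, there is a $\Pi_1$-formula $\theta(z)$ such that
$\Sot\vdash\forall z\,(\theta(z)\leftrightarrow\psi(\gn{\theta(\dot z)},z))$.
Hence, $\theta(\num k)\leftrightarrow\psi(\gn{\theta(\num k)},\num k)$ is true and has an $\Sot$-proof of length polynomial in $|k|$.
\item For every theory $T$, we have $T^+\vdash\forall x\,(\Prov_T(\gn{\Con_{T^+}(\dot x)})\to\Con_{T^+}(x))$.
\end{enumerate}
\end{lem}

The last item follows from the formalisation of the first one in $\Sot$: if $\Con_{T^+}(x)$ fails, then $T$ proves that it fails.

\begin{lem}\label{lem:sound}
If $B$ is $\Sigma_1$-sound and $\theta$ is a true $\Pi_1$-sentence, then $(B+\theta)^+$ is consistent.
\end{lem}

\begin{proof}
Adding a true $\Pi_1$-sentence $\pi$ preserves $\Sigma_1$-soundness, since $\pi\to\sigma$ is logically equivalent to a $\Sigma_1$-sentence whenever $\sigma$ is $\Sigma_1$. So $B+\theta$ is $\Sigma_1$-sound. Hence $\Con_{B+\theta}$ is true, and we may add it as well.
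\end{proof}

We briefly recall what we take from \cite{kv25}. In Section~5 of that paper, which builds on \cite{vis21}, a number is small if the proofs below it, in a certain uniform sense, reflect $\Sigma_1$-sentences. Every numeral is provably small. Still, the theory does not refute the consistency of its small axioms. This is shown by a fixed point argument that uses the reflection built into smallness. If we measure proofs by length, a direct verification of this kind of smallness involves exponentially many proofs, which is just what we want to avoid. Our small numbers will have short certificates, and immunity will take over the role of reflection.

In Section~4 of \cite{kv25}, which builds on \cite{gs79}, two classes of sentences are merged only if no proof has yet decided one of the associated Rosser sentences. As a result, everything is determined by the first such proof. Clause (S2) below is our version of this device. It is affordable since it looks only at proofs of logarithmic length, an economy that also occurs in Hrube\v s' proof of Theorem~\ref{thm:H}.

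\section{There are sparse immune Sets}\label{sec:immune}

In this section, we construct the sets that will supply our small numbers. When we speak of the complexity of a set of natural numbers, \emph{inputs are written in unary}. Thus $X\in\NTIME(n^c)$ means that a nondeterministic machine accepts $\{1^n\mid n\in X\}$ in time $O(n^c)$, and similarly for $\NP$. If a nondeterministic machine $M$ accepts $1^n$, we write $\tm_M(n)$ for the number of steps of a shortest accepting computation.

A \emph{scale} is an infinite set $D\subseteq\mathbb N$, decidable in time polynomial in $n$, such that $2^m\leq n$ whenever $m<n$ are both in $D$.

The next theorem is a variant, for subsets of a scale, of the almost-everywhere hierarchy theorem of Allender, Beigel, Hertrampf and Homer \cite{abhh93}. We claim no novelty for the method, but we give the proof in full.

\begin{theorem}\label{thm:immune}
Let $f$ be admissible. There are a scale $D$ and an infinite set $Y\subseteq D$ with the following properties.
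\begin{description}
\item[Certification] $Y$ is accepted by a nondeterministic machine $M$ such that $\tm_M(n)$ is bounded by a polynomial in $f(n)$, for $n\in Y$.
\item[Immunity] No infinite subset of $Y$ is in $\NP$.
\end{description}
\end{theorem}

\begin{proof}
By doubling $r$, we may assume that $f(n)>n$ and $f^{(r)}(n)\geq 2^{2^n}$ for all $n\geq n_0$. For $j\in\mathbb N$ and $i<r$, put
\[
s_{0,0}:=n_0,\qquad s_{j,i+1}:=f(s_{j,i}),\qquad s_{j+1,0}:=2^{s_{j,r}}.
\]
In the lexicographic order of the indices, this sequence is strictly increasing. For some increasing polynomial $q$, each term $s$ is computed from its predecessor in $q(s)$ steps. So we can list all terms $\leq n$ in time polynomial in $n$, stopping when a term exceeds $n$ or its computation exceeds $q(n)$ steps. For $I\subseteq\mathbb N$ and $i\leq r$, let $I[i]:=\{s_{j,i}\mid j\in I\}$. Each $\mathbb N[i]$ is a scale.

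Let $N_0,N_1,\dots$ be a standard enumeration of the nondeterministic machines with at most two choices per step. We say that $e$ \emph{claims} $j$ if $N_e$ accepts $1^{s_{j,0}}$ within $2^{s_{j,0}}$ steps. We define a set $I$ in stages.

\medskip
\textsc{Stage $j$}: Let $x_j$ be the number of elements of $I$ below $j$. If some uncancelled $e\leq x_j$ claims $j$, cancel the least such $e$ and leave $j$ out of $I$. Otherwise, put $j$ into $I$.
\medskip

The set $I$ is infinite. For otherwise $x_j$ would be bounded, only finitely many cancellations would occur, and all large $j$ would enter $I$.

No infinite subset $Z$ of $I[0]$ is in $\NP$. Suppose that $N_e$ accepts such a $Z$ in polynomial time. Then $e$ claims only elements of $I$, so $e$ is never cancelled. For large $j$ with $s_{j,0}\in Z$, we have $e\leq x_j$ and $e$ claims $j$. So $j\notin I$, a contradiction.

The stages $0,\dots,j$ can be carried out deterministically, by trying all computation paths, in time polynomial in $2^{2^{s_{j,0}}}\leq s_{j,r}$. Hence $I[r]\in\NP$.

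Let $i$ be least such that $I'[i]\in\NP$ for some infinite $I'\subseteq I$, and fix such an $I'$. We have seen that $1\leq i\leq r$. Put $D:=\mathbb N[i-1]$ and $Y:=I'[i-1]$. Immunity holds by the minimality of $i$. Finally, $n\in Y$ iff $n\in D$ and $f(n)\in I'[i]$. This gives Certification.
\end{proof}

\section{There is a Theory with short Consistency Proofs}\label{sec:main}

In this section, we show that certificates for membership in an immune subset of a scale can serve as consistency proofs. Theorem~\ref{thm:main} will be an immediate consequence.

\begin{theorem}\label{thm:transfer}
Let $B$ be a $\Sigma_1$-sound theory and let $D$ be a scale. There is a number $c$ for which the following holds. Suppose that a nondeterministic machine $M$ accepts a set $Y\subseteq D$ that has no infinite subset in $\NTIME(n^c)$. Then there are a true $\Pi_1$-sentence $\theta$ and a number $d$ such that, for $T:=B+\theta$ and all large $n\in Y$,
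\[
\len{\Con_{T^+}(\num n)}{\Sot+\theta}\leq(n+\tm_M(n))^d.
\]
\end{theorem}

\begin{proof}
We write $C$ for $C_B$. The number $c$ will be determined in Claim~\ref{cl:easy}. We define a relation $R$ on the natural numbers. Let $R(y,k,n,w)$ hold iff:
\begin{enumerate}
\item[(S1)] $w$ codes a pair $\langle 1^n,u\rangle$, where $n\in D$, $n\geq k$, and $u$ is an accepting computation of $M$ on $1^n$;
\item[(S2)] $C(y,m)$ is true for every $m\in D$ with $k\leq m<n$.
\end{enumerate}
This relation is decidable in time polynomial in $|y|+|k|+|n|+|w|$. Indeed, once we have checked the form of $w$, we know that $n\leq|w|$. Each $m$ in (S2) satisfies $2^m\leq n$, so fewer than $2n$ strings $p$ have to be tested for $\Refu_B(y,p)$.

We fix a $\Delta^b_1$-definition of $R$ and define smallness by $\sm(y,z,x):\equiv\exists w\,R(y,z,x,w)$. By Lemma~\ref{lem:facts}(3), we find a $\Pi_1$-formula $\theta(z)$ such that, writing $\theta_k$ for $\theta(\num k)$,
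\begin{equation}\label{eq:fix}
\Sot\vdash\theta_k\leftrightarrow\forall x\,\bigl(\sm(\gn{\theta_k},\num k,x)\to C(\gn{\theta_k},x)\bigr).
\end{equation}
Let $T_k:=B+\theta_k$. Thus $\theta_k$ says that $T_k^+$ is consistent up to every small length. Some $\theta_k$ may well be false. We will show that only finitely many are.

We say that $k$ \emph{first fails at} $n$ if $n$ is the least element of $D$ such that $n\geq k$ and $C(\gn{\theta_k},n)$ is false. Since $D$ is infinite, such an $n$ exists iff $T_k^+$ is inconsistent. Let
\[
X:=\{n\mid\text{some $k$ first fails at $n$}\}.
\]
The following three claims are about the standard model. None of them needs to be formalised.

\begin{claim}\label{cl:sub}
$X\subseteq Y$.
\end{claim}

\begin{proof}
Suppose that $k$ first fails at $n$. Then $T_k^+$ is inconsistent, so $\theta_k$ is false by Lemma~\ref{lem:sound}. By \eqref{eq:fix}, there are $n'$ and $w$ such that $R(\gn{\theta_k},k,n',w)$ holds and $C(\gn{\theta_k},n')$ is false. By (S1), we have $n'\in Y$ and $n'\geq k$. By (S2), $k$ first fails at $n'$. Hence $n=n'\in Y$.
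\end{proof}

\begin{claim}\label{cl:easy}
$X\in\NTIME(n^c)$, for a number $c$ that depends only on $B$ and $D$.
\end{claim}

\begin{proof}
On input $1^n$, check that $n\in D$. Guess $k\leq n$ and write down $\theta_k$. Guess a string $p$ of length at most $n$ and check $\Refu_B(\gn{\theta_k},p)$. Finally, check (S2) for $y=\gn{\theta_k}$ by exhaustive search. This procedure accepts exactly $X$.

The machine $M$ is never run. It enters only through the fixed formula $\theta(z)$. For large $n$ and all $k\leq n$, the sentence $\theta_k$ can be written down in at most $n$ steps. The rest consists of $O(n)$ tests of membership in $D$ and $O(n)$ tests of $\Refu_B$, all on inputs of length $O(n)$. So the exponent of the running time depends only on $B$ and $D$.
\end{proof}

\begin{claim}\label{cl:true}
For all large $k$, the theory $T_k^+$ is consistent and $\theta_k$ is true.
\end{claim}

\begin{proof}
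By Claims~\ref{cl:sub} and~\ref{cl:easy} and our assumption on $Y$, the set $X$ is finite. Let $k$ exceed all its elements. If $T_k^+$ were inconsistent, $k$ would first fail at some $n\geq k$, and $n$ would be in $X$. So $T_k^+$ is consistent. It follows that $C(\gn{\theta_k},n)$ is true for every $n$. By \eqref{eq:fix}, $\theta_k$ is true.
\end{proof}

Fix $k$ as in Claim~\ref{cl:true} and put $\theta:=\theta_k$. Consider $n\in Y$ with $n\geq k$. Let $u$ be a shortest accepting computation of $M$ on $1^n$ and let $w$ code $\langle 1^n,u\rangle$. Then (S1) holds, and (S2) holds for $y=\gn\theta$ since $T^+$ is consistent. By Lemma~\ref{lem:facts}(1), the sentence $R(\gn\theta,\num k,\num n,\num w)$ has an $\Sot$-proof of length polynomial in $n+\tm_M(n)$. So does $\sm(\gn\theta,\num k,\num n)$.

By \eqref{eq:fix} and \eqref{eq:C}, the theory $\Sot+\theta$ proves
\[
\forall x\,\bigl(\sm(\gn\theta,\num k,x)\to\Con_{T^+}(x)\bigr),
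\]
by a proof that does not depend on $n$. We instantiate $x$ by $\num n$ and apply modus ponens. This completes the proof of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:transfer} to the $D$, $Y$ and $M$ of Theorem~\ref{thm:immune}. Every proof in $\Sot+\theta$ is a proof in $T$. The set $Y$ is infinite, and on $Y$ the number $n+\tm_M(n)$ is bounded by a polynomial in $f(n)$. Consistency follows from Lemma~\ref{lem:sound}.
\end{proof}

The short proofs are not confined to isolated lengths.

\begin{cor}\label{cor:exp}
Every $\Sigma_1$-sound theory has an extension $T$, by one true $\Pi_1$-sentence, for which Exponential Hardness fails. Indeed, for all $\varepsilon,\delta>0$, there are infinitely many $n$ such that
\[
\len{\Con_{T^+}(\num m)}{T}<2^{m^\varepsilon}\quad\text{for all $m$ with $n^\delta\leq m\leq n$.}
\]
\end{cor}

\begin{proof}
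Let $f_0(n):=2^{2^{\lceil\sqrt{|n|}\,\rceil}}$. For large $n$, we have $f_0(n)>n$ and $\sqrt{|f_0(n)|}\geq 2^{\sqrt{|n|}/2}\geq|n|$, whence $f_0(f_0(n))\geq 2^n$. So $f_0$ is admissible. Moreover, $f_0(n)^d=2^{n^{o(1)}}$ for each $d$. Take $T$ from Theorem~\ref{thm:main}. For $m\leq n$, we can derive $\Con_{T^+}(\num m)$ from $\Con_{T^+}(\num n)$ by a proof of length polynomial in $|n|$. If $n$ is large and is one of the lengths provided by the theorem, the total is less than $2^{n^{\delta\varepsilon}}$, which is at most $2^{m^\varepsilon}$ for $m\geq n^\delta$.
\end{proof}

\begin{remark}
Clause (S2) is essential for Claim~\ref{cl:sub}. Without it, a contradiction of any length would make $\theta_k$ false at some later element of $Y$, and we would learn nothing about the length at which the contradiction first appears. With it, a contradiction is a short certificate of membership in $Y$. Immunity forbids infinitely many such certificates.
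\end{remark}

\section{There are no exponential Jump Operators}\label{sec:jump}

A \emph{proof system} is a polynomial-time function $P$ whose range is the set of propositional tautologies \cite{cr79}. If $P(\pi)=\tau$, then $\pi$ is a \emph{$P$-proof} of $\tau$. A \emph{jump operator} assigns to every proof system one that it does not simulate. The best-known candidates are the operator derived from $T\mapsto T^+$ \cite{kp89} and Kraj\'\i\v cek's passage to implicit proofs \cite{kra04}. Khaniki \cite{kha24} proved that a computable jump operator exists iff Polynomial Hardness holds for the finitely axiomatised extensions of some fixed sound theory. Whether this is so is open; see also Egidy \cite{egi26}. We show that no computable operator always gives exponential hardness at all large lengths.

A \emph{presentation} of a polynomial-time function is a machine that computes it, together with a polynomial that bounds the running time. By an \emph{operator} we mean a partial computable function $J$ that sends every presentation of a proof system to a polynomial-time machine computing a proof system. We do not ask that $J$ be extensional, and we assume nothing about its behaviour on other inputs. We write $J(P)$ when a presentation of $P$ is understood. Let $s_{P,Q}(m)$ be the least $s$ such that every tautology with a $Q$-proof of length at most $m$ has a $P$-proof of length at most $s$.

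\begin{theorem}\label{thm:jump}
Let $D$ be a scale. There is a number $c$ for which the following holds. Suppose that a nondeterministic machine $M$ accepts a set $Y\subseteq D$ that has no infinite subset in $\NTIME(n^c)$. Let $J$ be an operator and let $P_\ast$ be a proof system. Then there are a presented proof system $P$ that p-simulates $P_\ast$, an $\varepsilon>0$ and a number $d$ such that, for all large $n\in Y$,
\[
s_{P,J(P)}(\lfloor n^\varepsilon\rfloor)\leq(n+\tm_M(n))^d.
\]
\end{theorem}

\begin{proof}
Consider a program $a$ and numbers $k$ and $n$. We say that $(a,k,n)$ \emph{turns $v$ into $\tau$} if $a$ halts on input $k$ within $n$ steps, its output is a machine $Q$, the string $v$ has length at most $n$, and $Q$ halts on $v$ within $n$ steps with output $\tau$. We call $(a,k,n)$ \emph{correct} if every such $\tau$ is a tautology. Correctness can be decided in time $2^{O(n)}$ times a polynomial in $|a|+|k|$.

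We define $F(a,k,\pi)$ by distinguishing three cases.
\begin{enumerate}
\item[(A)] If $\pi=0\pi'$, the value is $P_\ast(\pi')$.
\item[(B)] Suppose that $\pi=1\langle 1^n,u,v\rangle$ and that:
\begin{enumerate}[1.]
\item $n\in D$, $n\geq k$, and $u$ is an accepting computation of $M$ on $1^n$;
\item $(a,k,m)$ is correct for every $m\in D$ with $k\leq m<n$;
\item $(a,k,n)$ turns $v$ into some $\tau$.
\end{enumerate}
Then the value is $\tau$.
\item[(C)] Otherwise, the value is a fixed tautology.
\end{enumerate}
Since $2^m\leq n$ in (B), the function $F$ is computable in polynomial time. So we can compute, from $a$ and $k$, a presentation $g(a,k)$ of $\pi\mapsto F(a,k,\pi)$. By the Recursion Theorem, fix a program $a$ that computes the partial function $k\mapsto J(g(a,k))$. Let $P_k$ be the function presented by $g(a,k)$. By (A), its range contains all tautologies.

We say that $k$ \emph{first fails at} $n$ if $n$ is the least element of $D$ such that $n\geq k$ and $(a,k,n)$ is not correct. Let $X$ be the set of $n$ at which some $k$ first fails.

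We have $X\in\NTIME(n^c)$, for a $c$ that depends only on $D$. Check that $n\in D$, guess $k\leq n$ and $v$, and find the $\tau$ into which $(a,k,n)$ turns $v$. Check that $\tau$ is not a formula, or guess an assignment that falsifies it. Then check the second condition of (B) by exhaustive search.

We have $X\subseteq Y$. Suppose that $k$ first fails at $n$. Then the machine $J(g(a,k))$ outputs a non-tautology. Since $J$ is an operator, $P_k$ is not a proof system. So $P_k$ outputs a non-tautology, necessarily by (B), say with parameter $n'$. The three conditions of (B) show that $n'\in Y$ and that $k$ first fails at $n'$. Hence $n=n'\in Y$.

It follows that $X$ is finite. Fix $k$ above all its elements. Then $(a,k,n)$ is correct for every $n\in D$ with $n\geq k$. So $P:=P_k$ is a proof system, and it p-simulates $P_\ast$ by (A). Consequently $Q:=J(P)$ is defined and runs in polynomial time. Choose $\varepsilon>0$ such that, for large $n$, the triple $(a,k,n)$ turns every $v$ of length at most $n^\varepsilon$ into $Q(v)$. If, moreover, $n\in Y$ and $u$ is a shortest accepting computation of $M$ on $1^n$, then $1\langle 1^n,u,v\rangle$ is a $P$-proof of $Q(v)$. Its length is polynomial in $n+\tm_M(n)$.
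\end{proof}

\begin{cor}\label{cor:jump}
For every operator $J$ and every proof system $P_\ast$, there is a presented proof system $P$ that p-simulates $P_\ast$ such that, for every $\delta>0$, we have $s_{P,J(P)}(m)<2^{m^\delta}$ for infinitely many $m$.
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:jump} with Theorem~\ref{thm:immune}, applied to the function $f_0$ from the proof of Corollary~\ref{cor:exp}. Take $m=\lfloor n^\varepsilon\rfloor$ for large $n\in Y$.
\end{proof}

In particular, no algorithm produces, from every proof system $P$, a polynomial-time map $1^m\mapsto\tau_m$ to tautologies that need $P$-proofs of length $2^{m^{\Omega(1)}}$ for all large $m$. For we could define an operator by adding $1^m$, as a proof of $\tau_m$, to a fixed proof system.

\section{On polynomial Bounds}\label{sec:poly}

The function $f$ enters Theorem~\ref{thm:main} only through Theorem~\ref{thm:immune}. In this section, we see what stronger assumptions would give.

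\subsection{Infinitely many Lengths}

The following hypothesis is familiar from structural complexity theory; see Pavan and Selman \cite{ps04}. By a result of Mayordomo \cite{may94}, it follows from Lutz's hypothesis that $\NP$ does not have p-measure zero.
\begin{description}
\item[Bi-immunity] There are an $\eta>0$ and a language $A\in\NP$ such that neither $A$ nor its complement has an infinite subset decidable in deterministic time $O(2^{m^\eta})$, where $m$ is the length of the input.
\end{description}

\begin{theorem}\label{thm:biimmune}
Assume Bi-immunity.
\begin{enumerate}[1.]
\item Every $\Sigma_1$-sound theory has an extension $T$, by one true $\Pi_1$-sentence, such that $\len{\Con_{T^+}(\num n)}{T}\leq n^d$ for some $d$ and infinitely many $n$.
\item For every operator $J$, there is a presented proof system $P$ such that $s_{P,J(P)}(m)\leq m^d$ for some $d$ and infinitely many $m$.
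\end{enumerate}
\end{theorem}

\begin{proof}
Let $D$ be the scale $\{2,4,16,\dots\}$ of towers of twos. By Theorems~\ref{thm:transfer} and~\ref{thm:jump}, it suffices to find, for each $c\geq1$, an infinite $Y\subseteq D$ in $\NP$ with no infinite subset in $\NTIME(n^c)$. Choose an integer $a>c/\eta$ and put $Y:=\{n\in D\mid 1^{n^a}\in A\}$. Clearly $Y\in\NP$. If $Y$ were finite, the complement of $A$ would contain all but finitely many members of the polynomial-time set $\{1^{n^a}\mid n\in D\}$. So $Y$ is infinite.

Suppose that $X\subseteq Y$ is in $\NTIME(n^c)$. Then $X$ is decidable in deterministic time $2^{O(n^c)}$. So $\{1^{n^a}\mid n\in X\}$ is a subset of $A$ that is decidable in time $O(2^{m^\eta})$. Hence $X$ is finite.
\end{proof}

\subsection{All Lengths}

To contradict Polynomial Hardness we need short proofs at every length. So every number must be small, as it is in \cite{kv25}. We call a $\Sigma_1$-formula $\sm(x)$ a \emph{feasible smallness predicate} if it has the following properties.
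\begin{description}
\item[Downward Closure] $\Sot\vdash\forall x\,\forall y\leq x\,(\sm(x)\to\sm(y))$.
\item[Feasibility] $\len{\sm(\num n)}{\Sot}$ is bounded by a polynomial in $n$.
\end{description}
For example, consider a test that runs in time polynomial in $n$ and that every $n$ in fact passes. We may take for $\sm(x)$ the formula `there is a computation in which all numbers up to some $z\geq x$ pass the test'.

We say that a theory $W$ \emph{reflects} $B$ if $W$ contains the axioms of $B$ and proves $\forall z\,(\pi(z)\to\Con_{B+\pi(\dot z)})$ for every $\Pi_1$-formula $\pi$. This is a form of uniform $\Sigma_1$-reflection. For example, $\PA$ reflects $\Sot$. We say that $\sm$ is \emph{$c$-hard} for $(B,W)$ if, for all large $n$,
\[
\len{C_B(\gn\chi,\num m)\to\sm(\num n)}{W}>n^c
\]
whenever $\chi$ is a sentence, $m\leq n$, and $C_B(\gn\chi,m)$ is true. In the example, the test may take time $n^K$ for a $K$ far above $c$. Hardness then says that $W$ cannot establish its outcome in $n^c$ symbols, even with the help of a true finite consistency statement. We do not know how to prove that hard predicates exist.

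\begin{theorem}\label{thm:all}
There is a number $c$ for which the following holds. Suppose that $W$ reflects $B$ and that some feasible smallness predicate is $c$-hard for $(B,W)$. Then there is a true $\Pi_1$-sentence $\theta$ such that, for $T:=B+\theta$, the theory $T^+$ is consistent and $\len{\Con_{T^+}(\num n)}{T}$ is bounded by a polynomial in $n$.
\end{theorem}

\begin{proof}
Let $\sm$ be the given predicate and write $C$ for $C_B$. We find a $\Pi_1$-formula $\theta(z)$ such that, for $\theta_k:=\theta(\num k)$,
\begin{equation}\label{eq:fix2}
\Sot\vdash\theta_k\leftrightarrow\forall x\geq\num k\,\bigl(\sm(x)\to C(\gn{\theta_k},x)\bigr).
\end{equation}
Let $k$ be large and suppose that $(B+\theta_k)^+$ is inconsistent. Let $n\geq k$ be least such that this theory has a proof of $\bot$ of length at most $n$. The sentences $\theta_k$ and $\Con_{B+\theta_k}$ have length $O(|k|)$, hence at most $n$. By Lemma~\ref{lem:facts}(2), the sentence $\theta_k\to\neg\,\Con_{B+\theta_k}$ has a $B$-proof of length at most $n^{c_0}$, for an absolute constant $c_0\geq 1$. We take $c:=c_0+1$.

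Each of the following steps adds a number of symbols that is polynomial in $|n|$. Since $W$ reflects $B$, we obtain a $W$-proof of $\neg\,\theta_k$. By \eqref{eq:fix2}, we obtain a $W$-proof of
\[
\exists x\geq\num k\,\bigl(\sm(x)\wedge\neg\,C(\gn{\theta_k},x)\bigr).
\]
Put $m:=n-1$ if $n>k$, and $m:=0$ if $n=k$. In both cases, $C(\gn{\theta_k},\num m)$ is true and implies that any $x$ as displayed is at least $\num n$. By Downward Closure, we obtain a $W$-proof of $C(\gn{\theta_k},\num m)\to\sm(\num n)$. As $n\geq k$ is large, its length is at most $n^c$. This contradicts $c$-hardness.

So we may fix $k$ such that $(B+\theta_k)^+$ is consistent. By \eqref{eq:fix2}, $\theta:=\theta_k$ is true. For $n\geq k$, Feasibility, \eqref{eq:fix2} and \eqref{eq:C} yield $T$-proofs of $\Con_{T^+}(\num n)$ of polynomial length. The instances with $n<k$ follow from the instance for $k$.
\end{proof}

A hypothesis of this general shape cannot be avoided.

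\begin{theorem}
Suppose that $T^+$ is consistent and that Polynomial Hardness fails for $T$. Then, for every $c$, there is a feasible smallness predicate $\sm$ such that $\len{\sm(\num n)}{T^+}>n^c$ for all large $n$.
\end{theorem}

\begin{proof}
Let $\varepsilon$ be given by Theorem~\ref{thm:FP} for $T^+$. Choose an integer $a>(c+1)/\varepsilon$ and put
\[
\sm(x)\ :\equiv\ \exists z\geq x^a\;\Prov_T(\gn{\Con_{T^+}(\dot z)}).
\]
Downward Closure is clear. Feasibility follows from the assumption and Lemma~\ref{lem:facts}(1). By Lemma~\ref{lem:facts}(4), a $T^+$-proof of $\sm(\num n)$ extends to a $T^+$-proof of $\Con_{T^+}(\num{n^a})$, at a cost polynomial in $|n|$. For large $n$, the latter proof has length at least $n^{c+1}$.
\end{proof}

We close this section with a question.

\begin{question}
Does $\PA$ itself satisfy Exponential Hardness? Can Theorem~\ref{thm:biimmune} be proved without a hypothesis?
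\end{question}

\appendix
\section{On the Restriction to infinitely many Lengths}\label{app}

Our unconditional upper bound holds at infinitely many lengths. We explain why it would be difficult to obtain it at all lengths. Let $H$ be the set of pairs $\langle\phi,1^\ell\rangle$ such that $\phi$ is a sentence of length at most $\ell$ that has a proof of length at most $2^\ell$ in predicate logic. This set is in $\mathsf{NEXP}$. Consider the following statement.
\begin{description}
\item[Collapse] There is a language $L\subseteq H$ in $\NP$ such that, for infinitely many $\ell$, every pair $\langle\phi,1^\ell\rangle\in H$ belongs to $L$.
\end{description}
Collapse is implausible, but we know of no refutation. The usual hierarchy theorem for nondeterministic time does not give one, since it separates classes only at infinitely many lengths. Buhrman, Fortnow and Santhanam \cite{bfs09} construct an oracle relative to which every language in $\mathsf{NEXP}$ agrees with a language in $\NP$ at infinitely many lengths.

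\begin{theorem}
Assume Collapse. There is a sound finitely axiomatised theory $B$ with the following property. If $T\supseteq B$ is finitely axiomatised and $T^+$ is consistent, then $\len{\Con_{T^+}(\num n)}{T}\geq 2^{n^\delta}$ for some $\delta>0$ and infinitely many $n$.
\end{theorem}

\begin{proof}
Fix a $\Delta^b_1$-definition of a polynomial-time verifier for $L$. Let $B$ be $\Sot$ plus the true sentence `if the verifier accepts a witness for $\langle\phi,1^\ell\rangle$, then $\phi$ is provable in predicate logic'.

Let $T$ be as stated, let $\alpha$ be the conjunction of its axioms, and let $\phi_n$ be $\alpha\to\Con_{T^+}(\num n)$. Suppose that $\langle\phi_n,1^\ell\rangle\in L$. By Lemma~\ref{lem:facts}(1) and the new axiom, $B$ proves that $\phi_n$ is provable in predicate logic, by a proof of length polynomial in $\ell$. By Lemma~\ref{lem:facts}(4), it follows that $\len{\Con_{T^+}(\num n)}{T^+}\leq\ell^b$, for a $b$ that is independent of $n$ and $\ell$.

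Let $\varepsilon$ be given by Theorem~\ref{thm:FP} for $T^+$ and choose an integer $a>b/\varepsilon$. Take a large $\ell$ as in Collapse and put $n:=\ell^a$. Since $n^\varepsilon>\ell^b$, the pair $\langle\phi_n,1^\ell\rangle$ is not in $L$, and hence not in $H$. But $\phi_n$ has length $O(|\ell|)$, which is at most $\ell$. So $\phi_n$ has no proof of length at most $2^\ell$ in predicate logic. By Lemma~\ref{lem:facts}(2), we find $\len{\Con_{T^+}(\num n)}{T}\geq 2^{\Omega(\ell)}$. We may take $\delta:=1/(2a)$.
\end{proof}

Thus a version of Theorem~\ref{thm:main} for all large $n$ would refute Collapse. So would a proof that every sound finitely axiomatised theory has a sound finite extension for which Polynomial Hardness fails.

\end{document}
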